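\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Fractional order extensions of the KP hierarchy:
a decoupling theorem and a minimal commuting completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extensions of the KP hierarchy by $1/N$-th order pseudo-differential operators are studied under the requirement that their flows commute. No two higher flows of the Kamata--Nakamula extension meet this requirement. Changing the nonlinear terms can restore it only by removing the coupling: every homogeneous polynomial commuting extension of KP by finitely many towers of bosonic fields of non-integer weight, with the KP dispersion law, becomes triangular after a change of variables. A fully coupled commuting hierarchy for the same Lax operator is obtained by adjoining $N-1$ auxiliary operators. It has fractional times, a tau function and $k$-reductions, and contains $N^2$ towers of fields. This number is proved to be the least possible if waves of weight $1/N$ modulo integers can fuse indefinitely. The proofs rest on an associative product defined by resonant interactions.
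\end{abstract}

\section{Introduction}

Adding fields to the Kadomtsev--Petviashvili (KP) hierarchy is a standard way to produce coupled soliton equations. The supersymmetric extension \cite{MR} uses a square root of $\partial$ which involves a Grassmann variable. Kamata and Nakamula \cite{KN} proposed a bosonic alternative, eKP$_{1/N}$, whose Lax operator contains Riemann--Liouville integrals of all orders $j/N$. They obtained closed Lax equations, conservation laws, and a pair of equations in which a field of weight $3/2$ drives the KP field. They found no consistent fractional time flows, and left open the $k$-reduction and the Sato and tau-function formulations. Commutativity of the flows was not proved.

Several related hierarchies do commute. Those for operators of complex order \cite{KZ,MaR} have Lax operators whose exponents differ by integers. The coupled KP hierarchies of Casati and Ortenzi \cite{CO}, which are special Frobenius algebra-valued hierarchies \cite{SZ}, are triangular: the new fields do not act on the KP fields. Closest to our construction are the KP$^{(m)}$ hierarchies of Casati, Falqui, Magri and Pedroni \cite{CFMP}, written for $m$ Laurent series with a higher KP time as the space variable.

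This paper determines what a commuting extension by fields of fractional weight requires. We first show that the flows of eKP$_{1/N}$ do not commute. We then complete them to a commuting hierarchy (Theorem \ref{th:comm}) with fractional times, a tau function and all reductions. The completion raises the number of towers of fields from $N$ to $N^2$, and turns out to be a Lax form of KP$^{(N)}$ in scalar operators of fractional order.

Our main results show that such an enlargement is forced. Theorem \ref{th:bound} gives the sharp lower bound $N^2$ whenever the waves of weight $1/N$ modulo integers are not nilpotent under resonant fusion. Theorem \ref{th:dec} shows that, with a single tower of integer weight, the action of the fractional fields on it can always be transformed away, to all orders. Neither theorem assumes a Lax or Hamiltonian form, and only four flows are needed.

We use the symbolic method \cite{GD,SW,MN,Wang} and the idea of testing integrability on resonances \cite{ZS}. Resonant fusion of KP solitons goes back to Miles \cite{Miles}. Our associativity condition is analogous to the Jordan condition of Svinolupov for coupled KdV equations \cite{Svi}, and its derivation by comparing residues resembles the four-particle test for scattering amplitudes \cite{BC}.

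Section 2 recalls eKP$_{1/N}$ and defines the class of hierarchies considered. Section 3 constructs the completion. Section 4 introduces the resonant products and proves the two main theorems. Section 5 contains concluding remarks, and an algebraic lemma is proved in the Appendix.

\section{The Lax formulation of the extended KP hierarchy}

\subsection{The eKP$_{1/N}$ flows}

Put $\Gamma=\{1/N,2/N,\dots\}$. Let $\Psi$ be the algebra of series $\sum a_\alpha\partial^\alpha$, with $\alpha\in\frac1N\Z$ bounded above, multiplied by the rule
\[
\partial^\alpha f=\sum_{i\ge0}\binom{\alpha}{i}f^{(i)}\partial^{\alpha-i}.
\]
A prime denotes $\partial=\partial/\partial x$. We write $X_+$ and $X_-$ for the parts of $X$ with $\alpha\ge0$ and $\alpha<0$, and $\Psi_-$ for the operators of negative order. The Lax operator of \cite{KN} is
\begin{equation}\label{L}
\cL=\partial+\sum_{\beta\in\Gamma}u_\beta\,\partial^{-\beta},
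\qquad \wt\partial=1,\quad \wt u_\beta=\beta+1 ,
\end{equation}
where $\wt$ is the weight (called degree there). It has a unique root $\cL^{1/N}=\partial^{1/N}+\cdots$, and $\cL^\alpha-\partial^\alpha$ has order less than $\alpha-1$. If a derivation $D$ commuting with $\partial$ satisfies $D\cL=[\cB,\cL]$, then $D\cL^\alpha=[\cB,\cL^\alpha]$ for $\alpha\in\Gamma$. Indeed $Z=D\cL^{1/N}-[\cB,\cL^{1/N}]$ satisfies $\sum_{i=0}^{N-1}\cL^{i/N}Z\cL^{(N-1-i)/N}=0$, so it has no leading term.

The eKP$_{1/N}$ flows $D_n=\partial/\partial t_n$ are
\begin{equation}\label{KN}
D_n\cL=[(\cL^n)_+,\cL],\qquad n=1,2,\dots
\end{equation}
For $N=1$ this is the KP hierarchy. For $N=2$, with $u=u_1$, $v=u_{1/2}$, $y=t_2$ and $t=t_3$, the eKP$_{1/2}$ equations of \cite{KN} can be written as
\begin{equation}\label{eKP}
\begin{aligned}
3u_{yy}-4u_t'+u''''&=-\bigl(6u^2+3v(\tilde v-v')\bigr)'',\qquad \tilde v'=v_y,\\
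3v_{yy}-4v_t'+v''''&=-12(uv)''.
\end{aligned}
\end{equation}

\subsection{The commutator of two flows}

Suppose that $D_\alpha\cL=[\cB_\alpha,\cL]$, where $\cB_\alpha=\cL^\alpha-\cC_\alpha$ and $\cC_\alpha\in\Psi_-$. Direct substitution gives $[D_\alpha,D_\beta]\cL=[G,\cL]$, where
\begin{equation}\label{G}
G=D_\alpha\cB_\beta-D_\beta\cB_\alpha+[\cB_\beta,\cB_\alpha]
=D_\beta\cC_\alpha-D_\alpha\cC_\beta+[\cC_\beta,\cC_\alpha]\in\Psi_- .
\end{equation}
For the flows $D_m,D_n$ of (\ref{KN}) this means $G=[\cB_n,\cB_m]_-$. That this operator can be nonzero was noticed in \cite{KN} as an obstacle to reduction. It also obstructs commutativity.

\begin{proposition}\label{pr:non}
For $N\ge2$ and $2\le m<n$, the flows $D_m$ and $D_n$ of (\ref{KN}) do not commute.
\end{proposition}

\begin{proof}
Evaluate the commutator at $\cL=\partial+f\partial^{1-m}+g\partial^{1-n+1/N}$. There $\cB_m=\partial^m+mf$, and $\cB_n$ is a differential operator plus $ng\partial^{1/N}$. Hence
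\[
G=mn\,[g\partial^{1/N},f]_-=\frac{mn}{N}\,gf'\,\partial^{1/N-1}+\cdots ,
\]
and $[D_m,D_n]u_{1-1/N}=-\frac{mn}{N}(gf')'$, which is not identically zero.
\end{proof}

\subsection{Hierarchies of KP type}

The linear part of (\ref{KN}) is $D_nU=[\partial^n,U]_-$ with $U=\cL-\partial$. It splits the fields into $N$ sequences $u_\beta,u_{\beta+1},\dots$ with $0<\beta\le1$. The next definition keeps this linear structure and leaves the nonlinear terms free.

Fix real numbers $d_1,\dots,d_r>0$. Let $\cA$ be the algebra of differential polynomials over $\C$ in commuting fields $f_{c,l}$ of weight $d_c+l$, where $1\le c\le r$ and $l\ge0$. The fields with a given $c$ form a \emph{tower}, whose \emph{class} is $d_c$ modulo $\Z$. Towers of nonzero class are called fractional. A \emph{hierarchy of KP type} is a family of commuting derivations $D_n$ of $\cA$, raising weights by $n$, such that $D_1=\partial$ and
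\begin{equation}\label{type}
D_nf_{c,l}=\sum_{i=1}^n\binom ni f^{(i)}_{c,l+n-i}+\text{nonlinear terms}.
\end{equation}
Here $n$ may run over any set of positive integers containing $1,2,3,4$.

Let $\fm$ be the ideal of polynomials without constant term, and $M\cong\fm/\fm^2$ the space of linear ones. We identify $M$ with a free module over $\C[\lambda,\mu]$ by
\[
f^{(i)}_{c,l}=(\lambda-\mu)^i\mu^l e_c .
\]
Then (\ref{type}) says that the linear part of $D_n$ is multiplication by $\lambda^n-\mu^n$, which is the KP dispersion law.

One example has exactly the fields and linear terms of eKP$_{1/N}$. It is the KP hierarchy over $\C[\varepsilon]/(\varepsilon^N)$ \cite{CO,SZ}, with $\wt\varepsilon=1/N$ and Lax operator
\begin{equation}\label{tri}
\partial+\sum_{l\ge1}\sum_{i=0}^{N-1}\varepsilon^iu_{l-i/N}\,\partial^{-l}.
\end{equation}
In it $u_1,u_2,\dots$ obey the KP hierarchy regardless of the other fields.

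\section{Completion of the extended KP hierarchy}

The failure in Proposition \ref{pr:non} comes from the negative powers in $\partial^{j/N}f$. We absorb them by giving each $\partial^{j/N}$ a tail of negative order which evolves with $\cL$. The use of a moving invariant subspace is adapted from \cite{CFMP}.

\subsection{Extended Lax operators}

\subsubsection{The half-order case}

For $N=2$ introduce $\cP=\partial^{1/2}+\sum_{\beta\in\Gamma}s_\beta\partial^{-\beta}$, and replace $(\cL^2)_+$ by $\cB_2=\partial^2+2v\cP+2u$. The general rule (\ref{flows}) below gives
\begin{align*}
D_2v&=2u_{3/2}'+v''-2(vs_{1/2})',\\
D_2u&=2u_2'+u''+2vv'-2(vs_1)',\\
D_2s_{1/2}&=2s_{3/2}'+s_{1/2}''-2s_{1/2}s_{1/2}'-4vs_1-u' .
\end{align*}
When all $s_\beta$ vanish, the first two equations are those of \cite{KN}. The term $-u'$ in the third shows that this condition is not preserved in time.

\subsubsection{The $1/N$-th order case}

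Put $\cP_0=1$ and introduce new fields by
\[
\cP_j=\partial^{j/N}+\sum_{\beta\in\Gamma}s_{j,\beta}\,\partial^{-\beta},
\qquad \wt s_{j,\beta}=\frac jN+\beta,\qquad 1\le j<N .
\]
Let $\cW$ consist of the sums $\sum_{j=0}^{N-1}E_j\cP_j$, where the $E_j$ are ordinary differential operators. The operators $\partial^i\cP_j$ are monic and have each order in $\Gamma\cup\{0\}$ exactly once. Therefore $\Psi=\cW\oplus\Psi_-$. Let $\pi$ and $\pi_-$ be the two projections. For every $\alpha\in\Gamma$ define a derivation $D_\alpha$, commuting with $\partial$, by
\begin{equation}\label{flows}
\cB_\alpha=\pi(\cL^\alpha),\qquad
D_\alpha\cL=[\cB_\alpha,\cL],\qquad
D_\alpha\cP_j=-\pi_-(\cP_j\cB_\alpha).
\end{equation}
With $\cC_\alpha=\pi_-(\cL^\alpha)$ we have $[\cB_\alpha,\cL]=[\cL,\cC_\alpha]\in\Psi_-$. Thus (\ref{flows}) is a well-defined system of homogeneous polynomial evolution equations. Note that $(\cB_n)_+=(\cL^n)_+$, so the Hamiltonians of \cite{KN} are changed only in negative orders.

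\begin{theorem}\label{th:comm}
The flows (\ref{flows}) commute for all $\alpha\in\Gamma$, and $D_1=\partial$.
\end{theorem}

\begin{proof}
Put $\nabla_\alpha X=D_\alpha X+X\cB_\alpha$. Then $\nabla_\alpha\cP_j=\pi(\cP_j\cB_\alpha)$ and $\nabla_\alpha(EX)=(D_\alpha E)X+E\nabla_\alpha X$, so $\nabla_\alpha$ preserves $\cW$. The operator (\ref{G}) is $G=\nabla_\alpha\cB_\beta-\nabla_\beta\cB_\alpha$. It lies in $\cW\cap\Psi_-=0$, and hence $[D_\alpha,D_\beta]\cL=0$. Next,
\[
[\nabla_\alpha,\nabla_\beta]\cP_j=[D_\alpha,D_\beta]\cP_j+\cP_jG=[D_\alpha,D_\beta]\cP_j .
\]
The left side is in $\cW$ and the right side in $\Psi_-$, so both vanish. Finally $\cB_1=\partial$ and $\cP_j\partial=\partial\cP_j-\cP_j'$, which gives $D_1=\partial$.
\end{proof}

\subsection{The conservation laws and the tau function}

Let $\Res$ be the coefficient of $\partial^{-1}$. Then $\Res[f\partial^\alpha,g\partial^\beta]$ vanishes unless $i=\alpha+\beta+1$ is a non-negative integer. In that case it equals $\binom\alpha i(fg^{(i)}-(-1)^igf^{(i)})$, a total derivative. As in \cite{KN}, it follows that every $\Res\cL^\beta$, $\beta\in\Gamma$, is a conserved density, now also for the fractional flows.

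Let $T_m=t_{m/N}$, so that $x=T_N$, and put $\xi(z)=\sum_mT_mz^m$. We use the following standard fact \cite{DJKM}. A series $\psi=(1+O(z^{-1}))e^{\xi(z)}$ over $\C[[T]]$ has every $\partial\psi/\partial T_m$ in the $\C[[T]]$-span of the $\partial^n\psi/\partial T_1^n$, $n\ge0$, if and only if
\begin{equation}\label{psi}
\psi=\frac{\tau(T_1-z^{-1},T_2-\frac12z^{-2},\dots)}{\tau(T)}\,e^{\xi(z)}
\end{equation}
for a KP tau function with $\tau(0)\neq0$. Let $\Psi$ act by $\partial^{m/N}e^{\xi(z)}=z^me^{\xi(z)}$, which is the Riemann--Liouville rule for exponentials. Then $\psi=Se^{\xi(z)}$ for a unique $S\in1+\Psi_-$.

\begin{proposition}\label{pr:tau}
The solutions of (\ref{flows}) over $\C[[T]]$ are exactly
\begin{equation}\label{dress}
\cL=S\partial S^{-1},\qquad
\cP_j=\Bigl(S\partial^{j/N}+\frac{\partial S}{\partial T_j}\Bigr)S^{-1},
\end{equation}
where $S$ comes from a KP tau function. Moreover $\cC_\alpha=-(D_\alpha S)S^{-1}$.
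\end{proposition}

\begin{proof}
Given $\tau$, let $H$ be the span of the $\partial^n\psi/\partial T_1^n$. It is stable under all time derivatives, so it contains $\cP_j\psi=\partial\psi/\partial T_j$ for $j\ge1$, and all $\partial^i\cP_j\psi$. Comparing leading powers of $z$ gives $H=\cW\psi$. Since $D_\alpha\psi=(\cL^\alpha+(D_\alpha S)S^{-1})\psi$ lies in $H$, the operator in parentheses is $\cB_\alpha$. This gives the Lax equation. Also $(\nabla_\alpha\cP_j)\psi=D_\alpha(\cP_j\psi)\in H$, so $\nabla_\alpha\cP_j\in\cW$, which is the equation for $\cP_j$.

Conversely, take a solution of (\ref{flows}). By (\ref{G}), $G=0$ is the compatibility condition of $D_\alpha S=-\cC_\alpha S$. We can therefore solve for $S\in1+\Psi_-$, one coefficient at a time. The case $\alpha=1$ reads $\cL S=S\partial$. Then $\psi=Se^{\xi(z)}$ satisfies $D_\alpha(X\psi)=(\nabla_\alpha X)\psi$, so $\cW\psi$ is stable under all time derivatives. It contains the $\partial^n\psi/\partial T_1^n$, and they span it, again by leading powers. Thus (\ref{psi}) holds. Formula (\ref{dress}) follows from $\cB_{j/N}=\cP_j$.
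\end{proof}

The series $(\cB_{j/N}\psi)/\psi$, $1\le j\le N$, are the currents of KP$^{(N)}$ in \cite{CFMP}. In particular the solutions of (\ref{flows}) are KP solutions read with $T_N$ as the space variable.

\subsection{The $k$-reduction}

For any $k\in\Gamma$ impose the constraints
\begin{equation}\label{red}
R_j:=\pi_-(\cP_j\cL^k)=0,\qquad 0\le j<N .
\end{equation}
The case $j=0$ is the familiar $\cL^k=\cB_k$. Together the constraints say that $\cW\cL^k\subset\cW$. They imply $\cB_{lk}=\cL^{lk}$ and $\cP_j\cB_{lk}\in\cW$, so all the flows $D_{lk}$ vanish.

The constraints are preserved by every flow. To see this, compute modulo the differential ideal generated by the coefficients of the $R_j$. The Lax equation gives $\nabla_\alpha(X\cL^k)=(\nabla_\alpha X)\cL^k$, and so
\[
D_\alpha R_j\equiv\nabla_\alpha R_j=(\nabla_\alpha\cP_j)\cL^k-\nabla_\alpha\pi(\cP_j\cL^k).
\]
The left side lies in $\Psi_-$, and the right side lies in $\cW$ modulo the ideal. Hence $D_\alpha R_j\equiv0$. The constraints hold for all solutions (\ref{dress}) with $z^{Nk}H\subset H$, that is, for the solutions of the $Nk$-reduced KP hierarchy.

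\section{The resonant products and their consequences}

We now consider an arbitrary hierarchy of KP type.

\subsection{Multi-wave solutions}

Let $\mathcal R_k=\C[\lambda_1,\mu_1,\dots,\lambda_k,\mu_k]$, with fraction field $K_k$, and put $p_n=\sum_{i=1}^k(\lambda_i^n-\mu_i^n)$. The $\C$-linear maps $\phi:M\to K_k$ form a module over $K_k[\lambda,\mu]$, with $\lambda,\mu$ acting on the argument. Put
\[
q_n=p_n-(\lambda^n-\mu^n),\qquad \Delta=\tfrac1{12}(p_1^4+3p_2^2-4p_1p_3).
\]
The following lemma is proved in the Appendix.

\begin{lemma}\label{le:div}
Let $k\ge2$ and $0\ne g\in\mathcal R_k$. Let the linear maps $F_n:M\to g^{-1}\mathcal R_k$ satisfy $q_mF_n=q_nF_m$. Then there is a unique $\phi:M\to K_k$ with $q_n\phi=F_n$ for all $n$. It has the form $\phi=\Delta^{-1}\sum_{n\le3}A_nF_n$, with fixed $A_n\in\mathcal R_k[\lambda,\mu]$ homogeneous of degree $4-n$. For $k=2$ one has $\Delta=\prod_{i,j\le2}(\lambda_i-\mu_j)$. For $k\ge3$ the values of $\phi$ lie in $g^{-1}\mathcal R_k$.
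\end{lemma}

Let $V=\C^r$ be the space of amplitudes, with one coordinate for each tower. Let $V^\gamma$ be the subspace belonging to the towers of class $\gamma$. The \emph{wave} with parameters $\lambda_1,\mu_1$ and amplitude $a$ is the linear form
\[
\langle\lambda_1,\mu_1;a\rangle:\ \sum_ch_c(\lambda,\mu)e_c\longmapsto\sum_ch_c(\lambda_1,\mu_1)a^c
\]
on $M$. Let $\epsilon_i$ stand for a small multiple of $\exp\sum_nt_n(\lambda_i^n-\mu_i^n)$. Formally we put $\epsilon_i^2=0$ and $D_n\epsilon_i=(\lambda_i^n-\mu_i^n)\epsilon_i$. A \emph{$k$-wave solution} is an algebra homomorphism $\Phi:\cA\to K_k[\epsilon_1,\dots,\epsilon_k]$ which commutes with the $D_n$ and whose restriction to $M$ is
\[
\Phi=\sum_{\emptyset\ne I\subset\{1,\dots,k\}}\Phi_I\prod_{i\in I}\epsilon_i,
\qquad \Phi_i=\langle\lambda_i,\mu_i;a_i\rangle .
\]

Such a solution exists and is unique. Indeed, suppose the $\Phi_I$ are known for proper subsets $I$, and let $\Phi^0$ be the homomorphism with top term zero. Put $\mathcal T_nX=XD_n-D_nX$. Then $\mathcal T_n\Phi^0=\epsilon_1\cdots\epsilon_kF_n$, and $F_n$ vanishes on $\fm^2$ by the Leibniz rule. The $\mathcal T_n$ commute, and they act on such top terms as $-q_n$. Hence $q_mF_n=q_nF_m$. The equations for the top term are $q_n\Phi_{1\dots k}=F_n$, and Lemma \ref{le:div} solves them. The term $\Phi_I$ is linear in each $a_i$, $i\in I$.

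Let $Q_n$ be the polarized quadratic part of $D_n$. The first two cases are
\begin{align}
q_n\Phi_{12}&=Q_n(\Phi_1,\Phi_2),\label{two}\\
q_n\Phi_{123}&=Q_n(\Phi_{12},\Phi_3)+Q_n(\Phi_{13},\Phi_2)+Q_n(\Phi_{23},\Phi_1)+\text{polynomial}.\label{three}
\end{align}
By Lemma \ref{le:div}, both $\Phi_{12}$ and $\Phi_{123}$ have at most simple poles on the hyperplanes $\lambda_i=\mu_j$, and no other poles.

\subsection{The two products}

The right side of (\ref{two}) is polynomial, so each residue of $\Phi_{12}$ is annihilated by the $q_n$. On $\mu_1=\lambda_2$ we have $p_n=\lambda_1^n-\mu_2^n$, and for $\lambda_1\ne\mu_2$ the ideal $(q_1,q_2)$ equals $(\lambda-\lambda_1,\mu-\mu_2)$. The residue is therefore a single wave. The same argument applies on $\lambda_1=\mu_1$. We define two bilinear products by
\begin{equation}\label{prod}
\begin{aligned}
(\mu_1-\lambda_2)\Phi_{12}\big|_{\mu_1=\lambda_2}&=\langle\lambda_1,\mu_2;\,a_1*a_2\rangle,\\
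(\lambda_1-\mu_1)\Phi_{12}\big|_{\lambda_1=\mu_1}&=\langle\lambda_2,\mu_2;\,a_1\circ a_2\rangle .
\end{aligned}
\end{equation}
The first describes resonant fusion, and the second the effect of a wave of zero wave number. Both depend rationally on the three remaining parameters. If $V_{\lambda\mu}$ denotes a copy of $V$ attached to numerical parameters $\lambda,\mu$, then
\[
*:V_{\lambda\mu}\times V_{\mu\nu}\to V_{\lambda\nu}
\]
is defined whenever $\lambda,\mu,\nu\in\C$ are distinct.

By the formula in Lemma \ref{le:div}, the structure constant of either product which takes towers $i,j$ to tower $c$ is homogeneous of degree $d_c-d_i-d_j+1$. A nonzero homogeneous rational function has integer degree, so both products add classes. Moreover, for real $t$, the maps
\begin{equation}\label{theta}
\theta_t=\operatorname{diag}\bigl(e^{\mathrm it(d_c-1)}\bigr):V_{\lambda\mu}\to V_{e^{\mathrm it}\lambda,\,e^{\mathrm it}\mu}
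\end{equation}
preserve $*$.

\begin{proposition}\label{pr:ass}
In every hierarchy of KP type,
\begin{align}
(a*b)*c&=a*(b*c),\label{ass}\\
a\circ(b*c)&=(a\circ b)*c+b*(a\circ c).\label{der}
\end{align}
In particular (\ref{ass}) holds on $V_{\lambda\mu}\times V_{\mu\nu}\times V_{\nu\rho}$ for any four distinct points.
\end{proposition}

\begin{proof}
Take three waves with amplitudes $a,b,c$. On $\mu_1=\lambda_2$ only the first term on the right of (\ref{three}) has a pole. The residue of (\ref{three}) is then equation (\ref{two}) for the amplitudes $a*b$ and $c$. By uniqueness, the residue of $\Phi_{123}$ is the two-wave term of this pair. In the same way its residue on $\mu_2=\lambda_3$ is the two-wave term of $(a,b*c)$. On $\lambda_1=\mu_1$ the first two terms contribute, and the residue is the sum of the two-wave terms of $(a\circ b,c)$ and $(b,a\circ c)$.

Now $(\mu_1-\lambda_2)(\mu_2-\lambda_3)\Phi_{123}$ is regular at a generic point where both factors vanish. Restricting to the two hyperplanes in either order gives the same value, and this is (\ref{ass}). The same argument for $(\lambda_1-\mu_1)(\mu_2-\lambda_3)\Phi_{123}$ gives (\ref{der}).
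\end{proof}

As a first consequence, \emph{the eKP$_{1/2}$ equations (\ref{eKP}) cannot hold identically for the lowest fields $u,v$ of two towers in any hierarchy of KP type.} Suppose that they do. On a wave, $\tilde v-v'=2\mu v$. The coefficient of $\epsilon_1\epsilon_2$ in (\ref{eKP}) gives
\[
\Delta\,\Phi_{12}(u)=-p_1^2\bigl(a_1^ua_2^u+\tfrac12(\mu_1+\mu_2)a_1^va_2^v\bigr),\qquad
\Delta\,\Phi_{12}(v)=-p_1^2(a_1^ua_2^v+a_1^va_2^u).
\]
Thus on $V_{\lambda\mu}\times V_{\mu\nu}$, with $\chi=(\lambda-\nu)/((\lambda-\mu)(\mu-\nu))$,
\[
(a*b)^u=\chi\bigl(a^ub^u+\tfrac12(\mu+\nu)a^vb^v\bigr),\qquad
(a*b)^v=\chi(a^ub^v+a^vb^u).
\]
For three pure $v$-waves, the $v$-components of the two sides of (\ref{ass}) are in the ratio $(\mu+\nu):(\nu+\rho)$. This is a contradiction.

\subsection{The product of the completed hierarchy}

Call a class $\gamma$ \emph{persistent} if for every $k$ some product $a_1*\cdots*a_k$ is nonzero, where $a_i\in V^\gamma_{\lambda_{i-1}\lambda_i}$ and $\lambda_0,\dots,\lambda_k$ are distinct. Persistence distinguishes a root of $\partial$, all of whose powers are nonzero, from the nilpotent $\varepsilon$ of (\ref{tri}).

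\begin{proposition}\label{pr:mat}
The integer flows of (\ref{flows}) form a hierarchy of KP type with $N$ towers in each class $j/N$. Its product $*$ is that of $N\times N$ matrices, up to nonzero factors, and the class $1/N$ is persistent.
\end{proposition}

\begin{proof}
Let $c_{m,n}$ be the coefficient of $\partial^{-n/N}$ in $\cC_{m/N}$, for $1\le m\le N$ and $n\ge1$. Since $\cC_1=\cL-\partial$ and $\cC_{j/N}=\cL^{j/N}-\cP_j$, these are free differential generators. The assignment
\[
\iota:\ c^{(i)}_{m,n}\longmapsto(z^N-w^N)^i\,\frac{z^m-w^m}{z-w}\,w^{n-1}
\]
is a linear isomorphism $M\to\C[z,w]$, as the leading powers of $z$ show.

Take the soliton $\tau=1+\epsilon$, with $\epsilon$ proportional to $e^{\xi(z)-\xi(w)}$. To first order, $S=1-\epsilon(z-w)(\partial^{1/N}-w)^{-1}$. By Proposition \ref{pr:tau}, each $y\in M$ then takes the value $\epsilon(z-w)^2\iota(y)$ to first order. So the linear part of $D_n$ is multiplication by $\lambda^n-\mu^n$, with $\lambda=z^N$ and $\mu=w^N$. The monomials $z^iw^j$, $0\le i,j<N$, are a basis over $\C[\lambda,\mu]$ and have weights $(i+j+2)/N$. This proves the first statement.

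Let $[z,w]$ be the amplitude with components $(z-w)z^iw^j$. For distinct nonzero $\lambda,\mu$, the $N^2$ amplitudes with $z^N=\lambda$ and $w^N=\mu$ are a basis of $V_{\lambda\mu}$. The soliton has amplitude $(z-w)[z,w]$. The two-soliton tau function \cite{DJKM} is
\[
\tau=1+\epsilon_1+\epsilon_2+\frac{(z_1-z_2)(w_1-w_2)}{(z_1-w_2)(w_1-z_2)}\,\epsilon_1\epsilon_2 .
\]
Only its last term can produce a pole of $\Phi_{12}$ at $\mu_1=\lambda_2$, and only on the branch $w_1=z_2$. There $\epsilon_1\epsilon_2$ is the exponential of the soliton $(z_1,w_2)$. Taking the residue (\ref{prod}), we find
\begin{equation}\label{mat}
[z_1,w_1]*[z_2,w_2]=Nw_1^{N-1}\,\delta_{w_1z_2}\,[z_1,w_2]\qquad(w_1^N=z_2^N\neq0).
\end{equation}
Finally, $\sum_{\omega^N=1}[\omega z,\omega w]$ has components only where $N$ divides $i+j+1$, so it has class $1/N$. By (\ref{mat}), products of such sums are nonzero.
\end{proof}

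For $N=1$, formula (\ref{mat}) shows that the product $*$ of the KP hierarchy itself is nonzero.

\subsection{The number of towers}

\begin{theorem}\label{th:bound}
Let $\gamma$ be a persistent class of a hierarchy of KP type. Then $\gamma$ has finite order $N$ in $\mathbb R/\Z$, and each class $j/N$ contains at least $N$ towers. Hence $r\ge N^2$. For every $N$ the hierarchy (\ref{flows}) attains this bound.
\end{theorem}

\begin{proof}
The last statement is Proposition \ref{pr:mat}. Persistence gives $V^{k\gamma}\ne0$ for all $k\ge1$, so the order $N$ is finite. Replace $V$ by $\bigoplus_{j=0}^{N-1}V^{j\gamma}$, and put $\omega=e^{2\pi\mathrm i\gamma}$. We construct two commuting operators on $V$ whose eigenvalues can be multiplied by $\omega$ independently.

\emph{Step 1: two closed chains.} Take distinct points $\lambda_i,\rho_i$ and amplitudes $a_i\in V^\gamma_{\lambda_{i+1}\lambda_i}$, $b_i\in V^\gamma_{\rho_i\rho_{i+1}}$. Define
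\[
U_i:V_{\lambda_i\rho_i}\to V_{\lambda_{i+1}\rho_{i+1}},\qquad c\mapsto a_i*c*b_i .
\]
Let $s_l$ be the maximal rank of $U_l\cdots U_1$. It is attained on a nonempty Zariski open set of data. The sequence $s_l$ is non-increasing, and it is positive by persistence. Choose $l\ge1$ with $s_l=s_{l+1}=s$, and then $k\ge l+2$ with $k\equiv1\pmod N$.

Now take data of period $k$ in $i$. Any $l+1$ consecutive maps involve only $l+2\le k$ consecutive indices, so periodicity does not restrict their data. For generic periodic data, every product of $l$ or $l+1$ consecutive maps therefore has rank $s$. The Frobenius inequality
\[
\rk(ABC)\ge\rk(AB)+\rk(BC)-\rk B
\]
shows inductively that all longer products have rank $s$. Thus $U_k\cdots U_1$ is not nilpotent. Fix such data, with the $2k$ points distinct and $|\lambda_i|\ne|\rho_j|$ for all $i,j$.

On $V_{\lambda_1\rho_1}$ put
\[
Xc=a_k*(\cdots*(a_1*c)),\qquad Yc=((c*b_1)*\cdots)*b_k .
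\]
By (\ref{ass}), each left multiplication here commutes with each right multiplication. Hence $XY=YX=U_k\cdots U_1$. So $X,Y$ have a joint eigenvalue $(\xi_0,\eta_0)$ with $\xi_0\eta_0\ne0$.

\emph{Step 2: the spectrum ignores the other endpoint.} For $\rho\notin\{\lambda_i\}$, let $X(\rho)$ be the same chain of left multiplications acting on $V_{\lambda_1\rho}$. We claim that its characteristic polynomial is independent of $\rho$.

Choose distinct points $\sigma_1,\sigma_2,\dots$ outside $\{\lambda_i\}$. For $\rho$ different from these too, put
\[
W=\sum_jV_{\lambda_1\sigma_j}*V_{\sigma_j\rho}.
\]
A rational function of $\sigma$ vanishing at every $\sigma_j$ is zero. Hence $W$ contains $V_{\lambda_1\sigma}*V_{\sigma\rho}$ for all $\sigma\ne\lambda_1,\rho$. Taking $\sigma=\lambda_k$, we see that $W$ contains the image of $X(\rho)$. On the $j$-th summand, (\ref{ass}) gives $X(\rho)(c*c')=(X(\sigma_j)c)*c'$. So every nonzero eigenvalue of $X(\rho)$ is an eigenvalue of some $X(\sigma_j)$. The coefficients of the characteristic polynomial are thus rational functions of $\rho$ with countably many values, and so they are constant. By symmetry, the characteristic polynomial of $Y$ on $V_{\lambda\rho_1}$ is independent of $\lambda\notin\{\rho_j\}$.

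\emph{Step 3: rotating one chain.} For $0\le t\le2\pi$ replace $\lambda_i,a_i$ by $e^{\mathrm it}\lambda_i,\theta_ta_i$, and keep $\rho_i,b_i$ fixed. No points collide, so we obtain a continuous family of commuting pairs $X_t,Y_t$. By (\ref{theta}), $X_t=\theta_tX(e^{-\mathrm it}\rho_1)\theta_t^{-1}$. Step 2 now shows that both characteristic polynomials are independent of $t$. The projector onto a joint generalized eigenspace is then a fixed polynomial in $X_t,Y_t$, and its rank is constant.

At $t=2\pi$ we have $X_{2\pi}=\omega^kX=\omega X$ and $Y_{2\pi}=Y$. If $V(\xi,\eta)$ denotes the joint generalized eigenspace of $X,Y$, it follows that
\[
\dim V(\omega\xi,\eta)=\dim V(\xi,\eta).
\]
Choose $0\ne c_j\in V(\omega^j\xi_0,\eta_0)$ for $0\le j<N$. The operator $\theta=\theta_{2\pi}$ acts on $V^{j\gamma}$ as $\omega^j$, while $X$ and $Y$ raise classes by $\gamma$. So $\theta$ maps $V(\xi,\eta)$ to $V(\omega^{-1}\xi,\omega^{-1}\eta)$. The $N^2$ vectors $\theta^ic_j$, $0\le i,j<N$, lie in different joint generalized eigenspaces and are independent. On their span every $N$-th root of unity is an eigenvalue of $\theta$ with multiplicity $N$. Hence $\dim V^{j\gamma}\ge N$ for all $j$.
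\end{proof}

\subsection{Decoupling of the fractional fields}

We first show that the two products control all the higher nonlinear terms.

\begin{proposition}\label{pr:miura}
Let $\bar\cA$ and $\cA$ be hierarchies of KP type with the same set of times, the towers of $\bar\cA$ being among those of $\cA$. The following are equivalent.
\begin{enumerate}
\item[(i)] The coordinate projection $V\to\bar V$ preserves $*$ and $\circ$.
\item[(ii)] There is a weight-preserving algebra homomorphism $\varphi:\bar\cA\to\cA$, with $\varphi(y)\equiv y \pmod{\fm^2}$ for $y\in\bar M$, such that $\varphi\bar D_n=D_n\varphi$ for all $n$.
\end{enumerate}
In particular, the weights and the two products determine a hierarchy of KP type up to a polynomial change of variables.
\end{proposition}

\begin{proof}
Given a form of degree $k$ in the fields, substitute $\sum_i\epsilon_i\langle\lambda_i,\mu_i;a_i\rangle$ and take the coefficient of $\epsilon_1\cdots\epsilon_k$. Call the result its symbol. This identifies $\fm^k/\fm^{k+1}$ with the $\mathcal R_k$-valued multilinear forms in $a_1,\dots,a_k$ which are invariant under permutations of the waves. On symbols $D_n$ acts as $p_n$.

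Let $\varphi$ be a weight-preserving homomorphism with the stated linear part. Suppose that $\varphi\bar D_n-D_n\varphi$ maps $\bar M$ into $\fm^k$ for some $k\ge2$. By the Leibniz rule it maps $\bar\fm^2$ into $\fm^{k+1}$. Let $F_n$ be its symbol of degree $k$ on $\bar M$. Commutativity gives $q_mF_n=q_nF_m$, as in Section 4.1. Adding to $\varphi|_{\bar M}$ a term of degree $k$ with symbol $\phi$ changes $F_n$ to $F_n-q_n\phi$. Lemma \ref{le:div} provides a unique rational $\phi$ which cancels all $F_n$. It is symmetric by uniqueness, and it has the correct weight by the formula in the lemma. For $k\ge3$ it is polynomial, so the correction can always be made.

For $k=2$ start with the inclusion. By (\ref{two}), $\phi=\bar\Phi_{12}-\Phi_{12}|_{\bar M}$. This is polynomial exactly when its residues on the four hyperplanes $\lambda_i=\mu_j$ vanish. By (\ref{prod}) and the symmetry of the two waves, that is condition (i). Thus (ii) implies (i). If (i) holds, all the corrections can be made in turn. Since $\min_c d_c>0$, only finitely many of them affect any given field, and we obtain (ii).
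\end{proof}

As $D_1=\partial$, the map $\varphi$ is a differential substitution. By (\ref{mat}), the product of the hierarchy (\ref{flows}) has no proper nonzero ideal. So no such substitution makes a proper nonempty set of its towers evolve on its own. With only one tower of integer weight the opposite holds.

\begin{theorem}\label{th:dec}
Consider a hierarchy of KP type with one tower $u_1,u_2,\dots$ of class zero and any finite number of fractional towers, of rational or irrational weights. Suppose that it reduces to the KP hierarchy when the fractional fields vanish. Then there are homogeneous differential polynomials
\[
\hat u_l=u_l+(\text{terms at least quadratic in the fractional fields})
\]
such that $\hat\cL=\partial+\sum_{l\ge1}\hat u_l\partial^{-l}$ satisfies $D_n\hat\cL=[(\hat\cL^n)_+,\hat\cL]$ identically.
\end{theorem}

\begin{proof}
We verify (i) of Proposition \ref{pr:miura}, with $\bar\cA$ the KP hierarchy. Write $V^0=\C e$. On $V^0$ both products are those of KP, so $e*e\ne0$ for generic parameters. Since the products add classes, it remains to prove $a*b=0$ and $a\circ b=0$ for $a\in V^{-\gamma}$, $b\in V^\gamma$, $\gamma\neq0$. By Theorem \ref{th:bound} and $\dim V^0=1$, no nonzero class is persistent. In what follows $a,b$ are constant vectors and all parameters are generic.

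Suppose that $a*b\ne0$. It is a multiple of $e$, so
\[
a*(b*a)*b=(a*b)*(a*b)\ne0 .
\]
As $b*a$ is also a multiple of $e$, the product $a*e*b$ is a nonzero multiple of $e$. By iteration, $a*\cdots*a*e*b*\cdots*b\ne0$ with any equal number of factors on the two sides. Then $\gamma$ is persistent, a contradiction. Hence $a*b=0$, and $J=\bigoplus_{\gamma\ne0}V^\gamma$ is a two-sided ideal for $*$.

Next choose $k$ such that the $k$-fold product $b*\cdots*b$ vanishes identically. Apply the derivation $a\circ$ of (\ref{der}) to this identity $k$ times. Every term in which some factor $b$ is untouched lies in $J$. Therefore
\[
k!\,(a\circ b)*\cdots*(a\circ b)\in J .
\]
Each factor is a multiple of $e$, so the product lies in $V^0\cap J=0$. Since products of $e$ are nonzero, $a\circ b=0$.

Put $\hat u_l=\varphi(u_l)$, with $\varphi$ constructed in Proposition \ref{pr:miura}. Inductively, at each step of that construction $F_n$ vanishes when all amplitudes lie in $V^0$, because the flows then agree with KP. So does $\phi$, by uniqueness. Thus every correction contains a fractional field. Having integer weight, it contains at least two.
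\end{proof}

\section{Concluding remarks}

The eKP$_{1/N}$ flows do not commute, and every homogeneous polynomial change of their nonlinear terms which makes them commute leads to a triangular system. The Lax operator (\ref{L}) nevertheless belongs to the fully coupled commuting hierarchy (\ref{flows}). This hierarchy has the fractional times, tau function and reductions that were missing in \cite{KN}, and its $N^2$ towers are the fewest compatible with persistence of the class $1/N$.

The hypotheses of the two main theorems are needed. Example (\ref{tri}) has only $N$ towers, so persistence cannot be omitted from Theorem \ref{th:bound}. The case $N=2$ of (\ref{flows}) shows that decoupling can fail as soon as there are two towers of integer weight. The theorems do not cover Grassmann fields, non-polynomial flows or other dispersion laws. We have also not determined which pairs of products satisfying (\ref{ass}) and (\ref{der}) come from a hierarchy. By Proposition \ref{pr:miura}, this is what remains of the classification of hierarchies of KP type.

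\section*{Appendix}

We prove Lemma \ref{le:div}. Define $h_j$, a polynomial in $p_1,\dots,p_j$, by
\[
\sum_{j\ge0}h_jt^j=\exp\sum_{n\ge1}\frac{p_nt^n}{n}=\prod_{i=1}^k\frac{1-\mu_it}{1-\lambda_it}.
\]
Then $\Delta=h_2^2-h_1h_3$. Put also $\Delta_1=h_2h_3-h_1h_4$. If $p_n$ is replaced by $\lambda^n-\mu^n$, then $h_j$ becomes $(\lambda-\mu)\lambda^{j-1}$ for $j\ge1$, and both expressions vanish. Hence in $\mathcal R_k[\lambda,\mu]$
\[
\Delta=\sum_{n\le3}A_nq_n,\qquad \Delta_1=\sum_{n\le4}\tilde A_nq_n ,
\]
with homogeneous coefficients.

For $k=2$, the quartic $\Delta$ vanishes on each hyperplane $\lambda_i=\mu_j$, since one pair of parameters cancels there. It equals $\lambda_1^2\lambda_2^2$ at $\mu_1=\mu_2=0$. This gives the product formula, and shows that $\Delta\ne0$ for all $k\ge2$.

Any solution satisfies $\Delta\phi=\sum A_nF_n$, so it is unique. Conversely, this formula defines a solution, because
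\[
q_m\sum_nA_nF_n=\sum_nA_nq_nF_m=\Delta F_m .
\]
Also $\Delta_1\phi=\sum\tilde A_nF_n$. Thus both $g\Delta\phi$ and $g\Delta_1\phi$ have polynomial values, and it remains to show that $\Delta$ and $\Delta_1$ are coprime for $k\ge3$.

Set all variables except $\lambda_1,\lambda_2,\lambda_3$ to zero. In terms of the elementary symmetric polynomials $E_j$ of these three,
\[
\Delta=E_2^2-E_1E_3,\qquad h_1\Delta-\Delta_1=E_2E_3 .
\]
The irreducible factors of $E_2E_3$ are $E_2,\lambda_1,\lambda_2,\lambda_3$, and none divides $E_2^2-E_1E_3$. A non-constant common factor of $\Delta$ and $\Delta_1$ would be homogeneous, and would restrict to a common factor of the same positive degree. So there is none. \qed

\end{document}
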